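\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\qur}{\mathbb{Q}_p^{\mathrm{ur}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gi}{gi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Galois groups and $k$-free discriminants]{On the Galois groups of number fields with $k$-free discriminant}
\author{Claude}
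\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois group of a number field with $k$-free discriminant is generated by permutations of index less than $k$. K\"onig asked whether every transitive group with this property occurs, and proved that it does for $k\le 3$. We show that, for every $k$, all but finitely many such groups occur, and that for $k=4$ all of them do. The proof combines patching of Galois covers with Birch's theorem on forms in many variables.
\end{abstract}
\maketitle

\section{Introduction and overview of results}
A natural refinement of the inverse Galois problem asks for number fields with a given Galois group and with small exponents in the discriminant. For a transitive group $G\le S_N$, a \emph{$G$-extension} is a number field $F$ of degree $N$ whose Galois closure has group $G$, as a permutation group on the embeddings of $F$. Its discriminant $\Delta(F)$ is \emph{$k$-free} if it is divisible by no $k$-th power of a prime. In that case $G$ must be generated by products of fewer than $k$ transpositions.

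For $k=2$ this leaves only the symmetric groups, and these occur (see e.g.\ \cite{BSW}). K\"onig \cite{Koe} asked whether the necessary condition is always sufficient. His main theorem answers this for $k=3$. For $k=4$ he outlined an argument covering all but finitely many groups. For larger $k$ he treated abelian groups, and wreath products $H\wr S_n$ for which a suitable regular realization of $H$ is already available. Further individual groups are realized with small inertia groups in \cite{KNS}.

We prove that for \emph{every} $k$ the condition is sufficient with at most finitely many exceptions, and that there is no exception for $k=4$ (Theorem \ref{thm:main}). As in \cite{Koe}, the fields can be taken unramified at any given finite set of primes, and their number grows at least like a power of the discriminant.

The groups of large degree which have to be realized are the subgroups of wreath products $H\wr S_n$ containing the commutator subgroup. Here $H$ is an arbitrary transitive group, so we cannot assume that it is a Galois group over $\qq$. Moreover, we may need an $H$-cover of a curve $C$ which is branched at every critical point of a map $f:C\to\pp^1$ of degree $n$. We obtain it by restricting an $H$-cover of the surface $C\times\pp^1$ to the graph of a function $g$, and defining $f$ by an equation $df=\Phi(g)$, where $\Phi$ vanishes on part of the branch curve. Section \ref{sec:crit} contains a general criterion for solving this equation over $\qq$, with control at all primes. It is applied in Section \ref{sec:proof}. In Section \ref{sec:related} we solve, in large degree, another problem from \cite{Koe}, concerning discriminants of cyclic cubic fields. The case $k=4$ is completed in the appendix.

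The idea of branching at the critical points appears, for $H=C_2$, in \cite[Lemma 7.1]{Koe}. Equations of the form $df=g^2\omega$ were used to construct alternating covers by Mestre \cite{Mes} on the line, and by Artebani and Pirola \cite{AP} on complex curves.

\section{Permutation groups of bounded generator index}
The \emph{index} $\ind(\sigma)$ of $\sigma\in S_N$ is $N$ minus the number of cycles of $\sigma$. It is also the least number of transpositions with product $\sigma$. The index is subadditive and does not increase on taking powers, and $\sigma$ moves at most $2\ind(\sigma)$ points.

\begin{definition}[\cite{Koe}]
The \emph{generator index} $\gi(G)$ of $G\le S_N$ is the least $e$ such that $G$ is generated by elements of index at most $e$.
\end{definition}

A tame prime with inertia group $\langle\sigma\rangle$ has exponent $\ind(\sigma)$ in the discriminant. At any prime, the exponent is at least the index of each inertia element. Since the inertia groups generate $G$, every $G$-extension has a discriminant exponent $\ge\gi(G)$.

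\begin{question}[{\cite[Question 2]{Koe}}]\label{ques}
Let $G$ be transitive of generator index $e$. Is there a $G$-extension whose discriminant is $(e+1)$-free and coprime to a given integer?
\end{question}

Let $H\le S_d$ be transitive, with commutator subgroup $H'$. Let $W=H\wr S_n$ act on $n$ blocks of size $d$. Its commutator subgroup $W'$ is the kernel of
$$W\to H/H'\times\{\pm1\},\qquad (h_1,\dots,h_n;\sigma)\mapsto(h_1\cdots h_n,\operatorname{sgn}\sigma).$$
If $w\in W$ permutes the blocks in cycles of lengths $\ell_j\ge1$, with cycle products $a_j\in H$, then counting cycles gives
\begin{equation}\label{eq:ind}
\ind(w)=\sum_j\big(d(\ell_j-1)+\ind(a_j)\big).
\end{equation}
We say that $w$ has \emph{type} $(\ell,h)$ if it permutes $\ell$ blocks cyclically, with cycle product conjugate to $h$, and fixes all other points.

\begin{lemma}\label{lem:comm}
Suppose that $G\le W$ induces $A_n$ or $S_n$ on the blocks, and that the stabilizer of a block induces $H$ on it. Suppose that $G$ is generated by elements whose supports each meet at most $b$ blocks, and that $n\ge2b+5$. Then $W'\le G$.
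\end{lemma}
\begin{proof}
Take a generator $w$ moving some block $\beta$. It has a conjugate $w'$ which also moves $\beta$, and whose support meets that of $w$ exactly in $\beta$. The commutator of $w$ and $w'$ is the product of the $3$-cycles $(x,wx,w'x)$, $x\in\beta$. Hence $G$ contains an element of type $(3,1)$ above every $3$-cycle of $S_n$.

After conjugating $G$ by an element of $H^n$, we may therefore assume that it contains the elements $(1\,2\,3),(3\,4\,5),\dots$ of the standard complement $S_n\le W$. These generate $A_n$ if $n$ is odd, and $A_{n-1}$ if $n$ is even. In the latter case, conjugate $(2\,3\,4)$ by an element of type $(3,1)$ above $(1\,2\,n)$. The result becomes the standard $(n\,3\,4)$ after a conjugation in the last factor of $H^n$. So we may assume $A_n\le G$.

Let $h$ be the $i$-th entry of a generator $w$, and let $j,k\neq i$ be two blocks outside the support of $w$. Then $w(i\,j\,k)w^{-1}$ is the product of a standard $3$-cycle and an element of $H^n$ with entries $h,h^{-1},1,\dots,1$ in some order. Thus $G$ contains all elements with these entries. The entries of the generators generate $H$. The commutator of $(h,h^{-1},1,\dots)$ and $(\tilde h,1,\tilde h^{-1},\dots)$ is $([h,\tilde h],1,\dots,1)$, and $G$ meets each factor of $H^n$ in a normal subgroup. Hence $(H')^n\le G$. Together with $A_n$ and the elements just found, this group generates $W'$.
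\end{proof}

\begin{proposition}\label{prop:class}
Fix $e\ge1$. All but finitely many transitive groups $G$ of generator index $e$ satisfy $W'\le G\le W=H\wr S_n$ for some $n$ and some transitive group $H$ of degree $d\le e$.
\end{proposition}
\begin{proof}
Choose a system of $n\ge2$ blocks, of size $d\ge1$, on which $G$ acts primitively. Embed $G$ in $H\wr S_n$, where $H$ is the group induced on a block. Some generator of index $\le e$ moves a block, so $d\le e$ by \eqref{eq:ind}. It moves at most $2e$ blocks. By a theorem of Jordan \cite[Section 3.3]{DM}, a primitive group of degree $n$ containing such an element contains $A_n$ once $n$ is large in terms of $e$. Now apply Lemma \ref{lem:comm} with $b=2e$.
\end{proof}

\begin{lemma}\label{lem:gens}
Let $W'\le G\le W$ with $n\ge3$, and put $H_0=\{a\in H:(a,1,\dots,1)\in G\}$. There are $\ell\in\{2,3\}$ and $h\in H$ such that the elements of type $(\ell,h)$ and of types $(1,a)$, $a\in H_0$, have index at most $\gi(G)$, and together with $W'$ generate $G$.
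\end{lemma}
\begin{proof}
Elements of type $(1,a)$ have index less than $d$, and $d\le\gi(G)$. If $G$ induces $A_n$ on the blocks, then $\gi(G)\ge2d$ by \eqref{eq:ind}, and we take $(\ell,h)=(3,1)$. Otherwise some $w\in G$ of index at most $\gi(G)$ is odd on the blocks. Let $h$ be the product of its cycle products. An element of type $(2,h)$ is congruent to $w$ modulo $W'$, and has index $d+\ind(h)\le\ind(w)$.
\end{proof}

We can now state the main result. Its case $e\le2$ is \cite[Theorem 2.4]{Koe}.

\begin{theorem}\label{thm:main}
For every $e\ge1$ there is an integer $N(e)$ with the following property. Let $G$ be a transitive group of generator index $e$, and assume that $e\le3$ or that $G$ has degree at least $N(e)$. Let $S$ be a finite set of primes. Then there are infinitely many tamely ramified $G$-extensions $F/\qq$ such that
\begin{itemize}
\item[i)] $\Delta(F)$ is $(e+1)$-free;
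\item[ii)] no prime of $S$ ramifies in $F$.
\end{itemize}
Moreover, for some $\alpha=\alpha(G)>0$ and all large $X$, at least $X^\alpha$ of these fields have $|\Delta(F)|\le X$.
\end{theorem}

\section{Prerequisites}
\textit{Specialization.} For a finite cover of $\pp^1$ defined over $\qq$, consider the following condition, in which $\qur$ is the maximal unramified extension of $\qq_p$.
\begin{itemize}
\item[$(*)$] For every prime $p$ there is a non-branch point $\tau\in\qq_p$ all of whose preimages are defined over $\qur$.
\end{itemize}
By Krasner's lemma, $\tau$ may be taken in $\qq$. Under $(*)$, the constant field of the Galois closure is everywhere unramified, hence equal to $\qq$. The arithmetic and geometric monodromy groups then agree.

Call a geometrically connected cover of $\pp^1_\qq$ a \emph{sharp cover for $G$} if its monodromy group is $G$, it satisfies $(*)$, and its inertia generators at all \emph{finite} branch points have index at most $\gi(G)$.

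\begin{proposition}[K\"onig]\label{prop:spec}
If $G$ has a sharp cover, then the conclusion of Theorem \ref{thm:main} holds for $G$. If the field of definition of each finite branch point contains a given Galois number field $E$, one may also require that all primes ramified in $F$ split completely in $E$.
\end{proposition}
\begin{proof}
Add the primes dividing $|G|$ to $S$. The first assertion then follows from \cite[Theorems 4.1 and 4.2]{Koe}. The fields there are fibres at the points of an arithmetic progression, and each ramified prime divides a value of the minimal polynomial of a finite branch point $\tau$. After enlarging $S$, such a prime has a factor of degree one in $\qq(\tau)$, and so splits completely in $E$.
\end{proof}

\textit{Fibres near a pole.} Let $f$ be a function on a curve, with a pole defined over $\qur$ at which $f=az^{-m}(1+O(z))$. Then $f=a\tilde z^{-m}$ for a $p$-adically convergent local parameter $\tilde z$ with coefficients in the same field. We conclude:
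\begin{itemize}
\item[(P)] If $p\nmid m$, and $\tau\in\qq_p$ is large with $m\mid v_p(\tau/a)$, then the $m$ solutions of $f=\tau$ near the pole are simple and defined over $\qur$.
\end{itemize}

\textit{Forms in many variables.} Consider $R$ forms of degree $r\ge2$ over $\qq$. Their \emph{singular locus} is the affine cone on which the Jacobian matrix has rank less than $R$. We use two results.
\begin{itemize}
\item[(F1)] (Brauer; the bound is from \cite{Woo}.) If there are more than $(Rr^2)^{2^{r-1}}$ variables, then the forms have a nontrivial common zero over every $\qq_p$.
\item[(F2)] (Birch \cite{Bir}, Skinner \cite{Ski}.) Suppose that the singular locus has codimension greater than $R(R+1)(r-1)2^{r-1}$, and that there is a nonsingular common zero over $\rr$ and over every $\qq_p$. Then nonsingular zeros at finitely many places can be approximated simultaneously by rational zeros.
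\end{itemize}

\textit{Sums of prime powers.} We also use the following form of Hua's theorem, which is contained in \cite[Theorem 1.1]{WW}.
\begin{itemize}
\item[(W)] For $r\ge2$ there are $s_0$ and $\kappa$ such that, for fixed $s\ge s_0$, every large $n\equiv s \pmod\kappa$ is a sum $p_1^r+\dots+p_s^r$ with primes $p_i\ge\frac12(n/s)^{1/r}$.
\end{itemize}

\section{Functions with prescribed critical points: a general criterion}\label{sec:crit}
Fix the following data over $\qq$.
\begin{itemize}
\item A smooth projective geometrically connected curve $C$, and distinct points $x_1,\dots,x_s\in C(\qq)$, $s\ge2$, such that every connected component of $C(\rr)$ contains some $x_i$. Put $C^\circ=C\setminus\{x_1,\dots,x_s\}$ and $A=\mathcal O(C^\circ)$.
\item A polynomial $\Phi(t)=\sum_{j=0}^r\omega_jt^j$ of degree $r\ge2$, whose coefficients are regular differentials on $C^\circ$, such that each $\omega_j/\omega_r$ is regular at each $x_i$.
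\item A reduced curve $B\subset C\times\pp^1$ which contains no fibre $\{x\}\times\pp^1$ and none of the points $(x_i,\infty)$.
\item A finite cover $Y\to C\times\pp^1$ which is \'etale and totally split over the points $(x_i,\infty)$.
\end{itemize}
For $g\in A$, let $Y_g\to C$ be the restriction of $Y$ to the graph of $g:C\to\pp^1$.

\begin{theorem}\label{thm:crit}
Let $p_1,\dots,p_s$ be sufficiently large primes, not necessarily distinct, such that the numbers $n_i=p_i^r$ satisfy $n_i+1+\ord_{x_i}\omega_r\equiv0\pmod r$. Then there are $f,g\in A$ such that:
\begin{itemize}
\item[a)] $df=\Phi(g)$, and at each $x_i$ the function $g$ has a pole and $f$ has a pole of order $n_i$;
\item[b)] the graph of $g$ meets $B$ transversally, at smooth points of $B$, and $f$ takes distinct values at these points;
\item[c)] the composite $Y_g\to C\xrightarrow{f}\pp^1$ satisfies $(*)$.
\end{itemize}
\end{theorem}

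Exactness of $\Phi(g)$ amounts to $R=\dim H^1_{\mathrm{dR}}(C^\circ)$ polynomial equations in $g$, and $R$ does not depend on the pole orders of $g$. The next two lemmas allow us to apply (F2) to these equations. The first adjusts periods by approximation, in the manner of Gunning and Narasimhan \cite{GN}.

\begin{lemma}\label{lem:real}
There is a nonzero $g\in A_\rr$ such that $g^r\omega_r$ is exact.
\end{lemma}
\begin{proof}
Choose a smooth triangulation of $C(\cc)$, invariant under complex conjugation, in which $C(\rr)$ is a subcomplex and the $x_i$ are vertices. There is an invariant spanning forest each of whose trees contains exactly one $x_i$. To build it, start from the $x_i$, attach the other real vertices along real edges, and then attach the nonreal vertices in conjugate pairs. The first step uses our assumption on $C(\rr)$.

Let $\Gamma$ be the dual graph with the edges crossing the forest deleted. Its complement is a disjoint union of discs, each containing one $x_i$. Hence $C^\circ(\cc)$ deformation retracts onto $\Gamma$. Also $C^\circ(\cc)\setminus\Gamma$ has no relatively compact component, so every continuous function on $\Gamma$ is a uniform limit of holomorphic functions on $C^\circ(\cc)$ by the Mergelyan--Bishop theorem \cite{Bis}, and hence of elements of $A_\cc$. The graph $\Gamma$ is invariant and has finitely many real points. After subdividing at these, conjugation permutes its edges freely.

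Choose one oriented edge $\gamma$ from each conjugate pair. Choose continuous functions $\phi_\gamma,\psi_\gamma$ with disjoint supports in the interior of $\gamma$ such that $\int_\gamma\phi_\gamma^r\omega_r=1$ and $\int_\gamma\psi_\gamma^r\omega_r=-1$. For a tuple $\lambda=(\lambda_\gamma)$ of complex numbers, let $g_\lambda$ equal $\lambda_\gamma\phi_\gamma+\psi_\gamma$ on $\gamma$, and extend it to $\Gamma$ by $g_\lambda(\bar x)=\overline{g_\lambda(x)}$. Then $\int_\gamma g_\lambda^r\omega_r=\lambda_\gamma^r-1$. The periods of $g_\lambda^r\omega_r$ thus define a map to the real vector space
$$\{\eta\in H^1(\Gamma,\cc):\eta(\bar\delta)=\overline{\eta(\delta)}\text{ for all cycles }\delta\}$$
which vanishes and is a submersion at $\lambda=(1,\dots,1)$.

The function $g_\lambda$ is affine-linear in the real coordinates of $\lambda$. Approximate its finitely many coefficients by elements of $A_\cc$. By averaging under conjugation, we may take these in $A_\rr$. The perturbed period map still has a zero near $(1,\dots,1)$, which gives the required $g$.
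\end{proof}

For an effective divisor $D$ of degree at most $2$ on $C^\circ_\cc$, put
$$\mathcal H_D=\Omega^1(C^\circ_\cc)\big/\{du: u\in A_\cc\text{ vanishes on the support of }D\}.$$
This space has dimension $R+1$ if $D$ consists of two distinct points, and $R$ otherwise.

\begin{lemma}\label{lem:rank}
Let $U\subset A$ be a finite-dimensional subspace. There is an $m$ such that, for all nonzero $g\in U_\cc$ and all $D$ as above, the map
$$L\Big(m\sum_i x_i-D\Big)\to\mathcal H_D,\qquad u\mapsto[g^{r-1}u\,\omega_r],$$
is surjective.
\end{lemma}
\begin{proof}
All bounds below are independent of $g$ and $D$. Let $D'$ be the sum of $D$ and the divisor of $g^{r-1}\omega_r$ on $C^\circ$. It is effective of bounded degree. Each class in $\mathcal H_D$ has a representative $\eta$ with poles of bounded order, since $\mathcal H_D$ is spanned by fixed representatives of $H^1_{\mathrm{dR}}(C^\circ)$ and the differentials of generators of $A$. By Riemann--Roch there is $v\in A_\cc$, with poles of bounded order, which vanishes on the support of $D'$ and satisfies $dv\equiv\eta$ modulo $D'$. Then $u=(\eta-dv)/(g^{r-1}\omega_r)$ is regular on $C^\circ$, vanishes on $D$, has poles of bounded order, and maps to $[\eta]$.
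\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Choose $U\subset A$ of finite dimension $M\ge R+3$, with $M$ exceeding the bounds in (F1) and (F2), such that $U_\rr$ contains the function of Lemma \ref{lem:real}. Put
$$m_i=\frac{n_i+1+\ord_{x_i}\omega_r}{r},\qquad V=L\Big(\sum_i(m_i-2)x_i\Big).$$
The $p_i$ are large, so $p_i>r$ and the $m_i$ are large. In particular we may assume that $V$ contains $U$, and that each $m_i-2$ is at least the $m$ of Lemma \ref{lem:rank}.

Rescaling a local parameter $z_i$ at $x_i$ multiplies the leading coefficient of $\omega_r$ by an arbitrary $(rm_i-n_i)$-th power. This exponent is prime to $r$, so we can arrange that
$$\omega_r=-\beta_i^r z_i^{rm_i-n_i-1}(1+O(z_i))\,dz_i,\qquad \beta_i\in\qq^\times.$$
For $c=(c_1,\dots,c_s)$, let $V_c$ be the space of regular functions $g$ on $C^\circ$ with
\begin{equation}\label{eq:jet}
\beta_ig=z_i^{1-m_i}\big(c_i/z_i+1+O(z_i)\big)\qquad(1\le i\le s).
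\end{equation}
By Riemann--Roch, $V_c=g^c+V$, where $g^c$ depends affine-linearly on $c$. Let $Z_c\subset V_c$ be defined by the $R$ equations $[\Phi(g)]=0$ in $H^1_{\mathrm{dR}}(C^\circ)$. A point of $Z_c$ is called \emph{nonsingular} if their Jacobian has rank $R$ there. If $g\in Z_c$ and $df=\Phi(g)$, the leading term of $f$ at $x_i$ is
\begin{equation}\label{eq:lead}
\frac{c_i^r}{n_i}\,z_i^{-n_i}\quad\text{if }c_i\ne0,\qquad\qquad \frac{1}{n_i-r}\,z_i^{-(n_i-r)}\quad\text{if }c_i=0.
\end{equation}

\textit{Step 1: Rational points.} Let $c\in\qq^s$. Homogenize the equations to the forms
$$(u,w)\mapsto\Big[\sum_j\omega_j(u+wg^c)^jw^{r-j}\Big]\qquad\text{on }V\oplus\qq.$$
At a point $(u,0)$ with $0\ne u\in U_\cc$, their derivative in the direction of $V$ is surjective, by Lemma \ref{lem:rank}. So the singular locus is a cone meeting $U_\cc$ only in $0$, and it has codimension at least $M$. Over every completion of $\qq$ there is a zero $(u,0)$ with $u\neq0$ in the span of $U$, by (F1) and Lemma \ref{lem:real}. The implicit function theorem deforms it to a zero with $w\ne0$. Thus $Z_c$ has nonsingular points over every completion. By (F2), nonsingular points at finitely many primes can be approximated by points of $Z_c(\qq)$.

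\textit{Step 2: Condition b).} We claim that the points of $Z_c(\cc)$ violating b) lie in a subvariety of dimension less than $\dim V-R$.

Let $D$ be as in Lemma \ref{lem:rank}, and let $V(-D)\subset V_\cc$ be the subspace vanishing on $D$. The cone on which the map $V(-D)\to\mathcal H_D$, $u\mapsto[u^r\omega_r]$, is not a submersion meets $U_\cc\cap V(-D)$ only in $0$. It therefore has codimension at least $M-2\ge\dim\mathcal H_D$. Hence the zero set of this map has codimension at least $\dim\mathcal H_D$. The dimension of an affine variety is at most that of the cone cut out by the top degree parts of its equations. So the $g\in V_c$ which have a prescribed residue modulo $D$ and satisfy $[\Phi(g)]=0$ in $\mathcal H_D$ form a set of dimension at most
\begin{equation}\label{eq:dim}
\dim V-\deg D-\dim\mathcal H_D.
\end{equation}
The graph of $g$ can meet $B$ only in $C^\circ\times\af^1$, and b) can fail in three ways.
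\begin{itemize}
\item The graph contains one of the finitely many singular points of $B$. For each of them, \eqref{eq:dim} is $\dim V-R-1$.
\item The graph is tangent to $B$ at a smooth point above some $x$. Take $D=2x$. Then \eqref{eq:dim} is $\dim V-R-2$, and the point varies on a curve.
\item The graph contains points of $B$ above $x\ne x'$, and $f(x)=f(x')$. Take $D=x+x'$. Then \eqref{eq:dim} is $\dim V-R-3$, and the pair of points varies on a surface.
\end{itemize}
This proves the claim.

\textit{Step 3: Unramified fibres.} Fix a prime $p$. Let $\mathcal U$ be a union of small $p$-adic polydiscs around the points $(x_i,\infty)$, over which $Y$ is a disjoint union of analytic sections defined over $\qq_p$. Call $g\in Z_c(\qq_p)$ \emph{$p$-good} if $\Phi(g)$ has a primitive over $\qq_p$ all of whose zeros $x$ are simple, are defined over $\qur$, and satisfy $(x,g(x))\in\mathcal U$. For fixed $c$ this is an open condition on $g$. If $g\in Z_c(\qq)$ is $p$-good for all $p$, then c) holds. Applying (P) with $\tau=p^{-\nu}$, for $\nu$ large and divisible by all the pole orders, gives the following.
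\begin{itemize}
\item[(P$'$)] If every leading term $az_i^{-k}$ in \eqref{eq:lead} has $p\nmid k$ and $k\mid v_p(a)$, then $g$ is $p$-good.
\end{itemize}

Now let $p\in\{p_1,\dots,p_s\}$, and put $I=\{i:p_i=p\}$. Define $c^{(p)}$ by $c^{(p)}_i=0$ for $i\in I$ and $c_i^{(p)}=1$ otherwise. We claim that $Z_c(\qq_p)$ has a nonsingular $p$-good point whenever $c\in(\qq_p^\times)^s$ is close enough to $c^{(p)}$.

By Step 1 there is a nonsingular point $g_0\in Z_{c^{(p)}}(\qq_p)$. Since $p>r$, it is $p$-good by (P$'$), say with primitive $f_0$. For $c$ near $c^{(p)}$, the implicit function theorem gives nonsingular points $g_c\in Z_c(\qq_p)$ and primitives $f_c$, tending to $g_0$ and $f_0$ as $c\to c^{(p)}$. The simple zeros of $f_0$ deform to zeros of $f_c$ with the required properties. Comparing degrees, it remains to find $r$ further such zeros tending to $x_i$, for each $i\in I$.

Fix $i\in I$, and write $z=z_i$ and $n'=n_i-r$. By \eqref{eq:jet} and the regularity of $\omega_j/\omega_r$,
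$$df_c=-z^{-n'-1}\big((1+c_i/z)^r+z\,\Psi_c(z,c_i/z)\big)\,dz.$$
Here $\Psi_c$ is a polynomial of degree at most $r$ in its second argument, whose coefficients are power series in $z$, uniformly bounded on a fixed disc. So for $0\le j\le r$ the coefficient of $z^{-n'-j}$ in $f_c$ is $c_i^j\big(\binom rj/(n'+j)+O(c_i)\big)$. The remaining terms of $f_c$ are uniformly $O(z^{1-n'})$, since $f_c$ stays in a bounded subset of a finite-dimensional space. Substituting $z=c_i/(p\xi)$, we obtain
$$(c_i/p)^{n'}f_c=\xi^{n'}Q(\xi)+O(c_i),\qquad Q(\xi)=\sum_{j=0}^r\binom rj\frac{p^j\xi^j}{p^r-r+j},$$
uniformly on $|\xi|_p=1$. The polynomial $Q$ lies in $\zz_p[\xi]$, and
$$Q(\xi)\equiv\xi^r-1/r\pmod p.$$
This congruence is the reason for taking $n_i=p^r$. The reduction is separable, so for small $c_i$ Hensel's lemma gives $r$ simple zeros of $f_c$ with $|\xi|_p=1$, all defined over $\qur$. At these zeros $z\to0$ and $|1+c_i/z|_p=1$, so $g_c\to\infty$ by \eqref{eq:jet}. The corresponding points of the graph therefore lie in $\mathcal U$, which proves the claim.

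\textit{Step 4: Conclusion.} The $c_i^{(p)}$ are $0$ or $1$. So by weak approximation there is $c\in(\qq^\times)^s$, close to $c^{(p)}$ for every $p\in\{p_1,\dots,p_s\}$, such that each $c_i$ is an $n_i$-th power. For these $p$, the nonsingular $p$-good points of $Z_c(\qq_p)$ form a nonempty $p$-adic manifold of dimension $\dim V-R$. It is not contained in the subvariety of Step 2. By Step 1, some $g\in Z_c(\qq)$ satisfies b) and is $p$-good for all these $p$. It is $p$-good for all other primes by (P$'$). Any primitive $f\in A$ of $\Phi(g)$ now satisfies a), b) and c).
\end{proof}

\section{Proof of Theorem \ref{thm:main} in large degree}\label{sec:proof}
There are only finitely many transitive groups $H$ of degree at most $e$. By Propositions \ref{prop:class} and \ref{prop:spec}, the existence of $N(e)$ therefore follows from the next theorem.

\begin{theorem}\label{thm:wreath}
Let $H\le S_d$ be any transitive group, and let $E$ be a Galois number field. For all sufficiently large $n$, every group $G$ with $(H\wr S_n)'\le G\le H\wr S_n$ has a sharp cover such that the field of definition of each finite branch point contains $E$.
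\end{theorem}

Fix $H$, $E$, an integer $\ell\in\{2,3\}$, and elements $h_0,\dots,h_k\in H$, possibly trivial. Let $C/\qq$ be a smooth projective geometrically connected curve with rational points $x_1,\dots,x_s$. A \emph{surface cover} over $(C;x_1,\dots,x_s)$ consists of a reduced curve $B=B_0+\dots+B_k$ on $C\times\pp^1$ and a normal geometrically connected Galois cover $Y\to C\times\pp^1$ with group $H$, all defined over $\qq$, such that:
\begin{itemize}
\item[i)] $B$ contains no fibre $\{x\}\times\pp^1$, each $B_j$ has degree at least $2$ over $C$, and the function field of each component of $B$ contains $E$;
\item[ii)] $Y$ is \'etale outside $B$, and its inertia groups along $B_j$ are conjugate to $\langle h_j\rangle$;
\item[iii)] the points $(x_i,\infty)$ lie outside $B$ and split totally in $Y$.
\end{itemize}
Suppose that $C'\to C$ is totally ramified over some point. Then a surface cover pulls back to a surface cover over $C'$, with respect to any rational points above the $x_i$. Indeed, $Y$ is generically unramified along the fibre over that point, so it stays geometrically connected.

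The next lemma uses Harbater's patching method \cite{Har}. Covers with a prescribed fibre over large fields were constructed by Colliot-Th\'el\`ene \cite{CT} and Moret-Bailly \cite{MB}. We give the construction because we need to know the inertia groups.

\begin{lemma}\label{lem:surface}
There is a surface cover over some pointed curve $(C_0;x_0)$.
\end{lemma}
\begin{proof}
\textit{Patching.} Let $H$ act on $L=\qq(y_h:h\in H)$ by permuting the variables, and put $K=L^H$. Then $T=\Spec L$ is an $H$-torsor over $K$. Let $m$ be the exponent of $H$, and put $K'=LE(\mu_m)$. The group $\operatorname{Aut}_H(T_{K'})$ is isomorphic to $H$, and $\operatorname{Gal}(K'/K)$ acts on it by inner automorphisms. Choose pairwise nonconjugate primitive elements $\xi_0,\dots,\xi_k$ of $K'/K$. To $\xi_j$ attach a homomorphism $\mu_m\to\operatorname{Aut}_H(T_{K'})$ with image $\langle h_j\rangle$. To each Galois conjugate of $\xi_j$ attach the conjugate homomorphism.

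For each of the resulting points $\xi$, take the $\mu_m$-torsor
$$y^m=1-\frac{\epsilon}{t-\xi}$$
over $K'((\epsilon))(t)$, and form its contracted product with $T$ through the attached homomorphism. Let $Y_\xi$ be the normalization of $\pp^1_{K'[[\epsilon]]}$ in this $H$-torsor. Let $O$ be the open part of the $\epsilon$-adic formal projective line obtained by removing all the points $\xi$. The binomial series for $y$ identifies the completion of $Y_\xi$ over $O$ with $T\times O$. So the completions of the $Y_\xi$ over the sets $O\cup\{\xi\}$ glue. By Grothendieck's existence theorem, the result is algebraic. The construction is equivariant under $\operatorname{Gal}(K'/K)$, so it descends to $K[[\epsilon]]$.

The generic fibre is an $H$-cover of $\pp^1_{K((\epsilon))}$ with fibre $T_{K((\epsilon))}$ at infinity. Let $B_j$ consist of the two closed points $\xi_j$ and $\xi_j+\epsilon$, whose residue fields contain $E$. The cover has inertia $\langle h_j\rangle$ at $B_j$, up to conjugacy, and is \'etale elsewhere.

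\textit{Specialization to a curve.} These data are defined over a finitely generated field $K_1$ with $K\subset K_1\subset K((\epsilon))$. Spread them out over a smooth affine $\qq$-variety $\mathcal X$ with function field $K_1$. Shrinking $\mathcal X$, we may assume that the $B_j\subset\af^1_{\mathcal X}$ are disjoint $E$-schemes, finite \'etale over $\mathcal X$, that the inertia groups are the same in all fibres, and that there is an \'etale map $\mathcal X\to\af^b$. The fibre at infinity is an $H$-torsor $\mathcal X'\to\mathcal X$ with function field $K_1L\subset L((\epsilon))$. In particular, $\mathcal X'$ is geometrically irreducible over $\qq$.

Embed $L$ in $\qq((z))$. Then $\mathcal X'$ has a point over $\qq((z))((\epsilon))$. Hence it has a point over $\qq((z))$, because this field is large \cite[Proposition 1.1]{Pop}. By the implicit function theorem there are $a\in\qq[z,z^{-1}]^b$ and $\nu>0$ such that all the points
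$$a+z^\nu(u+vz),\qquad u,v\in\qq^b,$$
lift to $\mathcal X'(\qq((z)))$. After the evident change of coordinates, these correspond to general lines in $\af^b\times\af^1_z$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, for general $u,v$ the fibre of $\mathcal X'$ over this $\qq(z)$-point is $\Spec F'$ for a field $F'$. By construction, $F'$ embeds in $\qq((z))$ over $\qq(z)$.

Write $(F')^H=\qq(C)$. The embedding gives a point $x\in C(\qq)$ with local parameter $z$. We now have an $H$-cover of $\pp^1_{\qq(C)}$ with the prescribed inertia groups, and with fibre $\Spec F'$ at infinity. It stays connected over $\overline\qq(C)$, because this fibre does.

\textit{Conditions ii) and iii).} The cover splits over $\qq((z))((1/t))$. The $z$-adic pole orders of the coefficients of an algebraic power series grow at most linearly. So after replacing the coordinate $t$ by $z^\nu t$ with $\nu$ large, the cover splits over the fraction field of $\qq[[z,1/t]]$, and the points of the $B_j$ are integral at $x$. Take the closures of the $B_j$ in $C\times\pp^1$, and the normalization of this surface in the cover. They satisfy i) and iii).

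The cover may still be ramified along the fibres over finitely many points of $C\setminus\{x\}$. Choose $\varphi\in\qq(C)$ with $\varphi(x)=1$ and with simple zeros at these points and at one further point. Let $C_0$ be the curve with function field $\qq(C)(\varphi^{1/m})$, and let $x_0$ be a rational point above $x$. The further zero ensures that the cover stays geometrically connected over $C_0$. Abhyankar's lemma and purity of the branch locus give ii).
\end{proof}

Fix such a surface cover, and put $r=(\ell-1)\deg(B_0/C_0)\ge2$.

\begin{lemma}\label{lem:base}
Let $s\ge2$, and let $a_1,\dots,a_s$ be residue classes modulo $r$. There are a surface cover over some $(C;x_1,\dots,x_s)$ and a polynomial $\Phi$ of degree $r$ which satisfy the assumptions of Section \ref{sec:crit}, such that $\ord_{x_i}\omega_r\equiv2a_i\pmod r$ and the divisor of $\Phi$ on $C^\circ\times\af^1$ is $(\ell-1)B_0$.
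\end{lemma}
\begin{proof}
Choose $\varphi\in\qq(C_0)$ which vanishes at $x_0$ and has a simple pole. The cover $C_1\to C_0$ given by $(y-1)\cdots(y-s)=\varphi$ is totally ramified at that pole, and has rational points $x_1,\dots,x_s$ above $x_0$. Pull the surface cover back to $C_1$. The divisor $(\ell-1)B_0$ is cut out by a polynomial of degree $r$ in $t$ whose coefficients are sections of a line bundle $\mathcal M$ on $C_1$. By iii), its leading coefficient does not vanish at any $x_i$.

Represent the $a_i$ by large integers, and put $\mathcal N=\mathcal M\otimes K_{C_1}^{-1}(\sum a_ix_i)$. Let $q_0$ be minus the sum of the squares of a basis of $H^0(\mathcal N(-\sum x_i))$. As a section of $\mathcal N^2$, it is negative on $C_1(\rr)$ except for double zeros at the $x_i$. Let $q\in H^0(\mathcal N^2(-\sum x_i))$ be a general section over $\qq$ close to $q_0$ in the real topology. As a section of $\mathcal N^2$ it has only simple zeros. The set $\{q\ge0\}\subset C_1(\rr)$ consists of $s$ short arcs, each having one $x_i$ as an endpoint.

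Let $\pi:C\to C_1$ be the double cover $y^2=q$, and denote the point above $x_i$ again by $x_i$. Then $C(\rr)$ consists of $s$ circles, each containing one $x_i$, and
$$K_C\cong\pi^*(K_{C_1}\otimes\mathcal N)\cong(\pi^*\mathcal M)\Big(\sum2a_ix_i\Big).$$
Pull the surface cover back to $C$. This isomorphism turns the equation of $(\ell-1)B_0$ into the required $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
There are finitely many possibilities for the triple $(H_0,\ell,h)$ of Lemma \ref{lem:gens}, independently of $n$, so we may fix it. Apply the above with $h_0=h$ and with $h_1,\dots,h_k$ the elements of $H_0$.

For large $n$, choose $s\equiv n\pmod\kappa$ with $s_0< s\le s_0+\kappa$, and write $n=p_1^r+\dots+p_s^r$ as in (W). Apply Lemma \ref{lem:base} with $a_i\equiv-(p_i^r+1)/2\pmod r$. Only finitely many tuples $(s,a_1,\dots,a_s)$ arise, whereas $\min p_i\to\infty$ with $n$. So Theorem \ref{thm:crit} applies for all large $n$. It gives $f$ and $g$ with $\deg f=n$.

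We first check that $Y_g$ is geometrically connected. Let $P$ be the pole divisor of $g$. The functions $g'\in L(P)_\cc$ with pole divisor $P$ and with graph transversal to $B$ form a Zariski open set containing $g$. Over this set the curves $Y_{g'}$ form a smooth proper family, so they all have the same number of components. Let $1,u_1,u_2,\dots$ be a basis of $L(P)$. Over $C^\circ$, the curves $Y_{g'}$ are the preimages of hyperplanes under the map $(t,u_1,u_2,\dots)$ from $Y|_{C^\circ\times\af^1}$ to affine space. Its image is a surface, so the general $Y_{g'}$ is irreducible by Bertini's theorem. Hence so is $Y_g$.

Let $H_1$ be a point stabilizer in $H$, and consider the cover
$$Y_g/H_1\longrightarrow C\xrightarrow{\ f\ }\pp^1$$
of degree $dn$. It satisfies $(*)$. Its monodromy group $\widetilde G\le H\wr S_n$ is transitive, and a block stabilizer induces $H$ on its block.

The graph of $g$ is ample, so it meets every $B_j$. By transversality, $Y_g\to C$ has inertia $\langle h_j\rangle$ where the graph meets $B_j$, and it is \'etale elsewhere. Since $df=\Phi(g)$, the map $f$ has ramification index $\ell$ where the graph meets $B_0$, and is \'etale elsewhere on $C^\circ$. Each fibre of $f$ contains at most one of the intersection points with $B$. So the inertia groups at finite points are generated by elements of the types $(\ell,h)$ and $(1,a)$, $a\in H_0$, and all these types occur.

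These inertia groups generate $\widetilde G$, because $\af^1_\cc$ is simply connected. On the blocks, $\widetilde G$ is thus transitive and generated by transpositions or by $3$-cycles, so it induces $S_n$ or $A_n$. Lemma \ref{lem:comm} gives $W'\le\widetilde G$. By Lemma \ref{lem:gens}, $\widetilde G=G$ and the cover is sharp.

Finally, each finite branch point is the value of $f$ at exactly one intersection point with $B$, and so has the same field of definition. That point is smooth on $B$, so this field contains $E$.
\end{proof}

\section{Related problems}\label{sec:related}
\subsection{Discriminants of cyclic cubic fields}
In \cite[Section 6.2]{Koe}, K\"onig asks which fields, with Galois group generated by $3$-cycles or double transpositions, share their discriminant with a cyclic cubic field. The obstacle is that all ramified primes must be $1$ modulo $3$. Theorem \ref{thm:wreath} overcomes it for both infinite families of such groups.

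\begin{corollary}
Let $n$ be sufficiently large, and let $G=A_n$ or $G=(C_2\wr S_n)\cap A_{2n}$. Then infinitely many $G$-extensions have the same discriminant as some cyclic cubic field.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:wreath} and Proposition \ref{prop:spec} with $E=\qq(\zeta_3)$. The discriminants obtained are cubefree squares. So each is $m^2$, where $m>1$ is a product of distinct primes $\equiv1\pmod3$. Every such $m$ is the conductor of a cyclic cubic field.
\end{proof}

\subsection{The remaining groups}
Theorem \ref{thm:main} does not settle Question \ref{ques} completely: for each $e\ge4$ it leaves finitely many groups, and we have not estimated $N(e)$. A positive answer for all groups would solve the inverse Galois problem over $\qq$. We also make no claim about the optimal exponent $\alpha$.

\section{Appendix: All groups of generator index $3$}
We prove the case $e=3$ of Theorem \ref{thm:main} by giving a sharp cover for each group. The infinite families below were already identified in \cite[Section 7]{Koe}.

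Let $W(B_n)=\{\pm1\}\wr S_n$, and let $W(D_n)$ be its subgroup with an even number of signs. We identify $S_3\wr S_n$ with $\ff_3^n\rtimes W(B_n)$. Let $\Lambda_n\subset\zz^n$ be the lattice of vectors with sum zero.

\begin{proposition}\label{prop:three}
A transitive group of generator index $3$ is one of the following, where $n\ge2$.
\begin{itemize}
\item[(1)] The subgroup of $C_2\wr S_n$ generated by its $4$-cycles.
\item[(2)] $\ff_3^n\rtimes J$ of degree $3n$, where $J$ is $S_n$, $W(D_n)$ or $W(B_n)$, or where $n=3$ and $J=S_3\times\{\pm1\}$.
\item[(3)] $(\Lambda_n/3\Lambda_n)\rtimes S_n$ of degree $3n$, or one of the affine groups $\ff_7\rtimes\{\pm1\}$, $\ff_3^2\rtimes W(B_2)$ and $(\Lambda_3/3\Lambda_3)\rtimes(S_3\times\{\pm1\})$, of degrees $7$, $9$ and $9$.
\item[(4)] $S_3\times S_2$ or $S_5$ of degree $6$, $S_3\times S_3$ of degree $9$, or $S_5$ or $S_6$ of degree $10$.
\item[(5)] $AGL_1(5)$, $PGL_2(7)$, $GL_2(3)$ or $AGL_2(3)$, of degrees $5$, $8$, $8$ and $9$.
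\end{itemize}
\end{proposition}
\begin{proof}
Let $G$ be primitive of degree $N$. It does not contain $A_N$, so its nontrivial elements move at least $2(\sqrt N-1)$ points \cite{LS}. Some move at most $6$, so $N\le16$. We use the list of primitive groups in \cite[Appendix B]{DM}. In degrees $11$ to $16$, nontrivial elements move at least $8$ points. The groups $PSL_3(2)$, $AGL_3(2)$ and $P\Gamma L_2(8)$ contain no odd permutation. So $G$ lies in $AGL_1(5)$, $PGL_2(5)$, $PGL_2(7)$, $AGL_1(7)$, $AGL_2(3)$ or $P\Gamma L_2(9)$. In the first three cases it is the whole group. In the last three, the nontrivial elements of index at most $3$ are, respectively, the involutions, the affine reflections, and the transpositions of $P\Sigma L_2(9)\cong S_6$. The primitive groups they generate are $\ff_7\rtimes\{\pm1\}$, $\ff_3^2\rtimes W(B_2)$, $AGL_2(3)$, $S_5$ and $S_6$.

Now let $G$ have $n\ge2$ blocks of size $d\ge2$. By \eqref{eq:ind}, $d\le3$ and the action on the blocks is generated by transpositions. So $G$ induces $S_n$. Recall that a submodule of the permutation module $\ff_p^n$ of $S_n$ either consists of constant vectors or contains all vectors with sum zero.

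Let $d=2$, and put $T=G\cap\ff_2^n$. If $T$ contains all vectors with sum zero, then $G$ is the group in (1), or one of $W(B_n)$ and $W(D_n)$, which have generator index $2$. Otherwise $n\ge3$ and $T$ consists of constant vectors. For $n=3$ this gives $S_3\times S_2$, or the regular $S_3$, which is the case $n=2$ of (3). For $n\ge4$, an element $w$ of index $3$ can neither lie in $T$ nor be a $4$-cycle. So it is an involution which swaps blocks $1,2$ and acts nontrivially inside block $3$, say. Its commutator with an element above $(3\,4)$ is a nonzero element of $T$ supported on the first four blocks. Hence $n=4$, and $G$ is a double cover of $S_4$ in which disjoint transpositions lift to noncommuting involutions. This is $GL_2(3)$, and its noncentral involutions have index $3$.

Let $d=3$. The generators moving a block have type $(2,1)$, so after relabelling we may assume $S_n\le G$. Put $T=G\cap\ff_3^n$, which is nonzero by transitivity. The image of $G$ in $W(B_n)$ is $\Sigma\rtimes S_n$, where $\Sigma\le\{\pm1\}^n$ is generated by vectors with at most three signs. So $\Sigma$ is trivial, or of index at most $2$, or $n=3$ and $\Sigma=\{\pm1\}$. If $T=\ff_3^n$, we obtain (2). Otherwise $\ff_3^n$ is reducible, which forces $\Sigma\le\{\pm1\}$. If $\Sigma=1$, then $G$ is generated by elements of type $(2,1)$, and $T=\Lambda_n/3\Lambda_n$. If $\Sigma=\{\pm1\}$, then $n\le3$, and $G$ is conjugate by a translation to $T\rtimes(S_n\times\{\pm1\})$. This gives $S_3\times S_2$, $S_3\times S_3$, and a single group of order $108$. The last group in (3) is imprimitive, of degree $9$, order $108$ and generator index $3$, so it is this group.
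\end{proof}

Sharp covers for the groups in (1) are constructed in the proof of \cite[Lemma 7.1]{Koe}.

\begin{lemma}
The groups in (2), (3) and (4) have sharp covers.
\end{lemma}
\begin{proof}
It suffices to find a normal geometrically irreducible Galois cover $\mathcal X\to\af^b_\qq$ with group $G$ such that $\mathcal X$ is birational to a variety with a smooth rational point, and all inertia generators along divisors have index at most $3$. Indeed, take a general point $P_1\in\af^b(\qq)$. Only finitely many primes $p$ ramify in its fibre. For each of them $\mathcal X(\qq_p)$ is Zariski dense, so the fibres over some nonempty open subset of $\qq_p^b$ split totally. Take a general $P_2\in\af^b(\qq)$ in all these sets. The restriction of the cover to the line $P_1P_2$ satisfies $(*)$, and it is sharp by Bertini's theorem.

The groups in (4) are products of symmetric groups. We use their natural permutation representations, whose quotients are affine spaces. The reflections have index at most $3$ in the given actions.

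For (2), let $S_3$ act on $\pp^1$ by $z\mapsto(z-3)/(z+1)$ and $z\mapsto-z$. The quotient by $C_3$ is given by the odd function $v(z)=z(z^2-9)/(z^2-1)$. Then $G$ acts on $(\pp^1)^n$, and an element fixing a divisor pointwise has type $(1,a)$ or $(2,1)$. The group $J$ acts linearly on the coordinates $v(z_i)$. In the first three cases it is a reflection group, so $\af^n/J\cong\af^n$, as required. In the last case, add a coordinate $\delta$ on which $G$ acts through $\{\pm1\}$. Then $J$ is a reflection group on the space $\af^4$ with coordinates $\delta$ and $v(z_i)/\delta$. There is one further branch divisor, $\delta=0$. As $v$ is unramified over $0$, its inertia generator is conjugate to $-1$, which has index $3$.

The groups in (3) have the form $(\Lambda/m\Lambda)\rtimes J$, with $m\in\{3,7\}$ and $J$ a reflection group on a lattice $\Lambda$. We use quotients of the kind studied by Looijenga \cite{Loo}. Let $\mathcal E'/\qq$ be an elliptic curve with a rational point of order $m$, and let $\mathcal E$ be the quotient by that point. Then $G$ acts on $\mathcal E'\otimes\Lambda$ with quotient $(\mathcal E\otimes\Lambda)/J$. A nontrivial element fixing a divisor pointwise is conjugate to a reflection of $J$, and has index $3$. The four quotients are the linear system $|nO|=\pp^{n-1}$, the line $\pp^1$, the plane $\operatorname{Sym}^2\pp^1$, and $|3O|/\{\pm1\}$. Each contains an affine space as an open subset. For the last one, take the lines $x=ay+b$ in short Weierstrass coordinates, with invariants $a^2$ and $b$.
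\end{proof}

\begin{lemma}
The groups in (5) have sharp covers.
\end{lemma}
\begin{proof}
In $AGL_1(5)$, the two classes of order $4$ and the class of order $5$ form a rigid triple. By the rigidity criterion \cite[Chapter I]{MM}, there is a regular Galois cover over $\qq$ with these classes at $\pm\sqrt{-1}$ and $\infty$. The inertia groups are self-centralizing, so the residue fields above these points are $\qq(\sqrt{-1})$ and $\qq(\zeta_5)$. Condition $(*)$ follows from (P), applied at $\infty$ for $p\ne5$, and after a change of coordinate at $\sqrt{-1}\in\qq_5$ for $p=5$.

For $PGL_2(7)$, start from the cover given by the rigid triple with element orders $2,6,7$. Its involution lies outside $PSL_2(7)$, and so has index $3$. In the proofs of \cite[Theorem 4.4 and Proposition 4.5]{KNS}, this cover is pulled back to one which satisfies $(*)$ and has only these involutions as inertia generators.

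For the remaining two groups, consider the composite $w\mapsto u\mapsto t$ of degree $12$ given by
$$u=\frac{w^2(2w+3)}{1-3w},\qquad t=\frac{(u-1)^3(u+16)}{u^2}.$$
The cubic $2w^3+3w^2+3uw-u$ has discriminant $-27u(8u^2+13u-4)$. So $w\mapsto u$ is simply branched at $0$, $\infty$ and $\eta_\pm=(-13\pm3\sqrt{33})/16$. The quartic $u\mapsto t$ has a $3$-cycle at $0$ and a double transposition at $\infty$. Its other critical points are $\xi_\pm=(-17\pm\sqrt{33})/4$. Their values $t_\pm$ are distinct, and direct substitution shows that $t(\eta_\pm)=t_\pm$. The group of the quartic is $S_4=PGL_2(3)$.

Lift its finite branch cycles to $GL_2(3)$ as follows. At $0$ take the lift of order $3$. At $t_\pm$ take the reflection whose $(-1)$-eigenline corresponds to $\eta_\pm$. The resulting branch cycle at $\infty$ has square $-1$. The action on nonzero vectors now defines a double cover of the $u$-line, branched exactly at $0,\infty,\eta_\pm$. Over $\cc$, this is the discriminant cover of the cubic. Hence the geometric monodromy group $\Gamma$ of $w\mapsto t$ is an extension of $GL_2(3)$ by a module $M\le\ff_3^4$, on which the central involution acts as $-1$.

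The inertia generator at $t=0$ has order $3$ and fixes the three points above $u=-16$. The point stabilizers therefore do not have order $4$, and so $M\ne0$. An irreducible quotient of $M$ is the natural module or its twist by the determinant. The corresponding extension splits, because the centre acts as $-1$. So $\Gamma$ has quotients $AGL_2(3)$ and $GL_2(3)$. In both, the involutions at $t_\pm$ map to reflections, which have index $3$.

Pull back along $t=y^3$. This removes the ramification at $0$. It preserves $\Gamma$, which has no quotient of order $3$. It remains to check $(*)$. At the poles $w=0$ and $w=\infty$ we have $t\sim-16/(9w^4)$ and $t\sim4w^4/9$. At the other two poles, $t\sim-16/u^2$ and $t\sim u^2$, where $u$ and $1/u$ respectively are local parameters. So for odd $p$, (P) applies to large $y$ with $v_p(y)\equiv v_p(9)\pmod4$.

For $p=2$, take $y$ small. One value of $u$ is near $-16$. The other three satisfy $17(u-1)^3\sim y^3$. All four are unramified over $\qq_2$. At $u=1$ the cubic has discriminant $-459$. At $u=-16$ it equals $(w-4)(2w^2+11w-4)$, and the quadratic factor has discriminant $153$. Both fibres are unramified at $2$, hence so are the fibres at our four values of $u$. Thus $(*)$ holds, and the two quotient covers are defined over $\qq$ and are sharp.
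\end{proof}

By Propositions \ref{prop:spec} and \ref{prop:three}, this completes the proof of Theorem \ref{thm:main}.

\end{document}
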